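\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\He}{He}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Dih}{\mathcal D}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Unmixed Beauville Threefolds with $\chi(\OO_X)=-1$}
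\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the rigid threefolds $X$ with $\chi(\OO_X)=-1$ that are quotients of a product of three curves by a free diagonal action of a finite group. No condition is imposed on the group or on the kernels of its actions on the factors. There are exactly twenty such threefolds. Eight of them are the known ones with group $\Z_5^2$. The others have groups of order $125$, $625$, $4500$ and $9600$, the last two of which are not solvable. This settles the unmixed case of a problem posed by Gleissner.
\end{abstract}

\maketitle

\section{Introduction}

Dividing a product of curves by a finite group is one of the few constructions of varieties of general type that can be controlled entirely by group theory. Its systematic study began with Catanese \cite{Cat00}, who drew particular attention to the rigid quotients.

\begin{definition}
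An \emph{unmixed Beauville threefold} (of general type) is a rigid manifold
\[
X=(C_1\times C_2\times C_3)/G,
\]
where the $C_i$ are compact Riemann surfaces of genus at least two and the finite group $G$ acts freely and diagonally. We always use the unique minimal realization, in which no non-trivial element acts trivially on two factors, and call $G$ the \emph{group of $X$}.
\end{definition}

These threefolds satisfy $K_X^3=-48\chi(\OO_X)$, so those of smallest volume have $\chi(\OO_X)=-1$. In the corresponding extremal case for unmixed rigid surfaces, only Beauville's group $\Z_5^2$ occurs \cite{BCG08}.

In dimension three, $G$ need not act faithfully on the individual curves. Frapporti and Gleissner \cite{FG16} showed by computer that faithful actions give no rigid example with $\chi(\OO_X)=-1$. Gleissner \cite[Introduction and Example 5.9]{Gle17} found an example with a non-trivial kernel and proposed to classify all rigid examples. The closest result is due to Fallucca, Gleissner and Ruhland \cite[Theorems 1.3 and 1.4]{FGR}. They classify the unmixed Beauville threefolds with $\chi(\OO_X)\geq-5$ under one of two hypotheses: $G=\Z_5^2$, or $G$ is faithful on every factor. For $\chi(\OO_X)=-1$ this gives eight threefolds. The structure on $\Z_5^3$ in \cite[Proposition 5.5]{FGR} gives a ninth. Since then, Ruhland \cite{Ruh} has determined the abelian groups of unmixed Beauville manifolds of general type, and the least dimension in which each occurs. Two questions remain:
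\begin{itemize}
\item Can a non-abelian group give a Beauville threefold with $\chi(\OO_X)=-1$?
\item What is the complete list, if nothing is assumed about $G$ and the kernels?
\end{itemize}

We answer both. Let $\He(5)$ be the Heisenberg group of order $125$, and put
\[
F:=\F_{25}\rtimes\mu_3,\qquad E:=\F_{16}\rtimes\Dih_5.
\]
Here $\mu_n$ is the group of $n$-th roots of unity, and the dihedral group $\Dih_5$ of order $10$ is generated by $\mu_5$ and $v\mapsto v^4$.

\begin{theorem}\label{main}
There are exactly $20$ biholomorphism classes of unmixed Beauville threefolds with $\chi(\OO_X)=-1$. The table lists their groups, the branching types $T_i$ and genera of the three curves, and the number $\mathcal N$ of classes.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|ccc|c|c}
$G$ & $|G|$ & $T_1$ & $T_2$ & $T_3$ & genera & $\mathcal N$\\
\hline\hline
$\Z_5^2$ & $25$ & $[5,5,5]$ & $[5,5,5]$ & $[5,5,5]$ & $6,6,2$ & $8$\\
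$\Z_5^3$ & $125$ & $[5,5,5]$ & $[5,5,5]$ & $[5,5,5]$ & $6,6,6$ & $2$\\
$\He(5)\times\Z_5$ & $625$ & $[5,5,5]$ & $[5,5,5]$ & $[5,5,5]$ & $26,26,2$ & $4$\\
$\Alt_5\times F$ & $4500$ & $[3,3,5]$ & $[2,5,5]$ & $[3,3,5]$ & $301,4,6$ & $2$\\
$\Sym_5\times_{\Z_2}E$ & $9600$ & $[2,4,5]$ & $[3,4,4]$ & $[2,4,5]$ & $241,11,5$ & $4$
\end{tabular}
\end{center}
\end{theorem}

Thus for $\chi(\OO_X)=-1$ both hypotheses of \cite{FGR} are removed. We do not classify the mixed threefolds, nor those with $\chi(\OO_X)\leq-2$.

The earlier classifications search libraries of small groups, whose range the last two groups exceed. Our proof uses instead that the three kernels commute with each other. It involves no new machine computation. Besides the general theory in \cite{FGR} and standard group theory, we quote the (computer-assisted) classification of surfaces in \cite{BCG08} and the list of Hurwitz groups of small order \cite{Con}.

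The paper is organized as follows. Section~\ref{gen} describes the structure imposed by the kernels and reduces the problem to $22$ branching types. Section~\ref{two} excludes $2$-groups, and Section~\ref{three} all other groups of order $2^a3^b$. In Section~\ref{five} we treat the primes $5$ and $7$, where the two non-solvable groups appear. In Section~\ref{proof} we construct and count the threefolds.

\section{Generalities on Beauville threefolds with $\chi(\OO_X)=-1$}\label{gen}

We write $T=[m_1,m_2,m_3]$ both for a branching type and for the triangle group
\[
\langle x,y,z\mid x^{m_1}=y^{m_2}=z^{m_3}=xyz=1\rangle .
\]
The $m_\nu$ are its \emph{periods}. Its \emph{generators} are $x,y,z$, and their images in quotients keep these names. We put $\alpha(T)=2/(1-\sum 1/m_\nu)$. For a finite group $H$, the $p$-adic valuation of $|H|$ is denoted by $v_p(H)$ and the Frattini subgroup by $\Phi(H)$.

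From now on $X$ is an unmixed Beauville threefold with $\chi(\OO_X)=-1$, and $\{i,j,k\}=\{1,2,3\}$. Let $K_i$ be the kernel of the action on $C_i$, and put
\[
G_i=G/K_i,\qquad n_i=|G_i|,\qquad h_i=g(C_i)-1.
\]
We recall the description of $X$ from \cite[Sections 2 and 3]{FGR}. Minimality means $K_i\cap K_j=1$. Rigidity means that $C_i$ is given by an epimorphism $T_i\to G_i$ from a triangle group which preserves the orders of the generators $x_i,y_i,z_i$. The elements of $G_i$ with a fixed point on $C_i$ are the conjugates of the powers of these generators. With $\alpha_i=\alpha(T_i)$, we have
\[
n_i=\alpha_ih_i\qquad\text{and}\qquad |G|=h_1h_2h_3.
\]
Two sets of data give the same threefold if and only if they differ by an isomorphism of groups, braid moves on the three generating triples, and a permutation of the factors \cite[Proposition 3.9]{FGR}.

For $j\neq i$ we regard $K_j$ also as a subgroup of $G_i$. Put
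\[
N=K_1K_2K_3,\qquad Q=G/N,\qquad q=|Q|,\qquad Q_k=G/K_iK_j .
\]
Then $Q_k=G_i/K_j=G_j/K_i$ is a common quotient of $T_i$ and $T_j$, and $G=G_i\times_{Q_k}G_j$. Counting elements gives
\begin{equation}\label{count}
|Q_k|\,h_k=\alpha_i\alpha_j\qquad\text{and}\qquad |Q_k|\,n_k=\alpha_1\alpha_2\alpha_3=:I .
\end{equation}

\begin{lemma}\label{structure}
There is a $Q$-module $A$, embedded in each $G_i$ as the intersection of the images of $K_j$ and $K_k$, with the following properties.
\begin{enumerate}[(a)]
\item $N$ centralizes $A$, and $G$ contains all $(a_1,a_2,a_3)\in A^3$ with $a_1a_2a_3=1$.
\item $G_i/A=Q_j\times_QQ_k$ and $K_k/A\simeq\ker(Q_k\to Q)$.
\item Every chief factor of $G_i$ lies in $Q_j$, $Q_k$ or $A$, so it also occurs in $G_j$ or $G_k$. The composition factors of $G_k\times Q_k$ do not depend on $k$, and $q^2|A|$ divides $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernels are normal and meet trivially, so they commute with each other. Hence $A_k=K_k\cap K_iK_j$ is central in $N$. In $G_i$, both $A_j$ and $A_k$ map isomorphically onto the intersection of the images of $K_j$ and $K_k$. We identify the three intersections so that $A_3=\{(a,a^{-1},1)\}$ and $A_2=\{(a,1,a^{-1})\}$. This gives (a) and (b). Part (c) follows from (b) and \eqref{count}.
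\end{proof}

\begin{lemma}\label{free}\
\begin{enumerate}[(a)]
\item If every element of prime order of $U\leq G_k$ has a fixed point on $C_k$, then $|U|$ divides $\alpha_k$.
\item If $s_i\in G_i$ and $s_j\in G_j$ have fixed points on $C_i$ and $C_j$, and conjugate images in $Q_k$, then their orders divide $h_k$.
\item Let $p\nmid h_k$ be a prime. Then the elements of order $p$ of $T_i$ and $T_j$ are non-trivial in $Q_k$, and none from $T_i$ is conjugate there to one from $T_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The preimage of $U$ in $G$ acts freely on $C_i\times C_j$. The quotient surface has $\chi(\OO)=h_ih_j/(|K_k||U|)=\alpha_k/|U|$.

(b) After conjugating, $(s_i,s_j)$ is an element of $G$ with a fixed point on $C_i\times C_j$. The group it generates acts freely on $C_k$. Part (c) is a special case.
\end{proof}

By (a), $\alpha_i$ is an integer divisible by the periods of $T_i$. This leaves the following types, shown with $\alpha$ as a subscript. They can be read off from the list $\mathcal N_3$ in \cite{BCG08}.
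\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
$7$-type & $[2,3,7]_{84}$\\
$5$-types & $[2,4,5]_{40},\ [2,5,5]_{20},\ [2,5,10]_{10},\ [5,5,5]_5,\ [2,3,10]_{30},\ [3,3,5]_{15}$\\
$9$-types & $[2,3,9]_{36},\ [2,3,18]_{18},\ [3,3,9]_9$\\
$3$-types & $[2,3,8]_{48},\ [2,3,12]_{24},\ [3,3,4]_{24},\ [3,3,6]_{12}$, and the members of\\
 & $\mathcal L=\{[2,4,6]_{24},\ [2,4,12]_{12},\ [3,4,4]_{12},\ [2,6,6]_{12},\ [3,6,6]_6\}$\\
$2$-types & $[4,4,4]_8,\ [2,8,8]_8,\ [2,4,8]_{16}$
\end{tabular}
\end{center}
By \eqref{count}, $|G|$ and $I$ have the same prime divisors. We need two consequences of the classification of surfaces with $p_g=q=0$ isogenous to a product.

\begin{theorem}[\cite{BCG08}]\label{BCG}
Let a finite group $H$ act faithfully on two curves of genus at least two, with rational quotients. Suppose that it acts freely on their product and that the quotient surface has $\chi(\OO)=1$.
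\begin{enumerate}[(a)]
\item If both curves are triangle covers, then $H=\Z_5^2$ and both types are $[5,5,5]$.
\item If both signatures are among $(2,4,8)$, $(2,2,2,4)$, $(2,2,4,4)$, then neither is $(2,4,8)$ and at least one is $(2,2,4,4)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{genus2}
If $h_3=1$, then $G$ is a $5$-group.
\end{lemma}

\begin{proof}
By Lemma~\ref{free}(b), $G$ acts freely on $C_1\times C_2$. The quotient has $\chi(\OO)=1$ and its minimal realization has group $Q_3$. So $Q_3=\Z_5^2$ and $T_1=T_2=[5,5,5]$. The groups $Q_1$ and $Q_2$ are generated by elements of order $5$ and their orders divide $n_3=\alpha_3$, so they have order $1$ or $5$. The $5'$-part of $A$ is central in $G_1$, because it has order at most $8$ when $q=5$. It is therefore a direct factor of $G_1$, and hence trivial.
\end{proof}

\emph{Until the end of Section~\ref{five} we assume that $G$ is not a $5$-group.} Then all $h_k\geq2$, and so $|Q_k|\leq\alpha_i\alpha_j/2$.

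\begin{remark}\label{facts}
The following standard facts are used throughout; see \cite{Hup} for the group theory.
\begin{enumerate}
\item Two $p$-elements that are conjugate modulo a normal $p'$-subgroup are conjugate.
\item Let $H$ be solvable and $\overline H=H/O_{p'}(H)$. Then $\overline H/O_p(\overline H)$ acts faithfully on the Frattini quotient of $O_p(\overline H)$. The Sylow $p$-subgroup of $\overline H$ is normal if it centralizes all $p$-chief factors, for instance if it is abelian.
\item A generating triple of a dihedral group consists of two reflections and a generator of the rotation subgroup. So for an odd prime $p$, a type of our list maps onto $\Z_p$ or $\Dih_p$ only if $p\mid\alpha$. In particular, it has a solvable quotient with $v_3=1$ only if $3\mid\alpha$.
\item In a cyclic $2$-quotient of a triangle group, at least two of $x,y,z$ each generate the group. In a non-cyclic $2$-quotient $P$, each non-trivial coset of $\Phi(P)$ contains exactly one of $x,y,z$. If the triangle group is $[2,4,4]=\Z[\sqrt{-1}]\rtimes\Z_4$ and $t\in\{y,z\}$, then every element of $t\Phi(P)$ is conjugate to $t^{\pm1}$.
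\end{enumerate}
\end{remark}

\section{The case of $2$-groups}\label{two}

Let $D_n=D_n(P)$ be the Zassenhaus filtration of a finite $2$-group $P$. Thus $D_2=\Phi(P)$, and the sum of the spaces $\gr_n=D_n/D_{n+1}$ is a restricted Lie algebra over $\F_2$ generated by $\gr_1$ \cite[Chapters 11 and 12]{DDMS}. It is spanned by the iterated squares of Lie monomials.

Let $P$ be a non-cyclic quotient of a triangle group, and let $\xi,\eta,\zeta=\xi+\eta$ be the classes of $x,y,z$ in $\gr_1$. Then $\gr_2$ is spanned by $\xi^2,\eta^2,\zeta^2$, and $\gr_3$ by
\[
\beta_x=[\xi^2,\eta],\qquad\beta_y=[\eta^2,\xi],\qquad\beta_z=[\zeta^2,\xi]=\beta_x+\beta_y .
\]
A relation $a\xi^2+b\eta^2+c[\xi,\eta]=0$ implies $a\beta_x+c\beta_y=c\beta_x+b\beta_y=0$. If $\gr_3\neq0$, there is therefore at most one non-trivial relation, namely $\xi^2=0$, $\eta^2=0$ or $\zeta^2=0$. In particular $|P:D_4|\geq32$. If $\dim\gr_3=2$, there is no relation.

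\begin{definition}
Let $e\in\{2,4\}$ and $t\in\{x,y,z\}$. We call $P$ \emph{$e$-uniform} at $t$, or at the coset $t\Phi(P)$, if $g^e$ is conjugate to $t^e$ for all $g\in t\Phi(P)$.
\end{definition}

The squares in $[4,4,4]$ generate a subgroup of signature $(2,2,2,2,2,2)$. Dividing by its commutator subgroup gives a group $P_0$ of order $128$ and exponent $4$, which is the smallest Beauville $2$-group \cite{BBF}. Its Frattini subgroup $M\simeq\F_2^5$ is generated by the six conjugates of $x^2,y^2,z^2$, subject to their product being $1$. Its centre is $Z=D_3(P_0)=\{1,\beta_x,\beta_y,\beta_z\}$. For each generator $t$, the conjugacy class of $t^2$ is $t^2\langle\beta_t\rangle$, and $C_M(t)=\langle t^2\rangle\times Z$.

\begin{lemma}\label{444}
Let $P$ be a non-cyclic $2$-quotient of $[4,4,4]$.
\begin{enumerate}[(a)]
\item If $\gr_3=0$, then $D_3=1$. Hence, in general, $D_3$ is the normal closure of $[s^2,t]$ and $[t^2,s]$ for any two distinct generators $s,t$.
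\item If $\dim\gr_3\leq1$, then $P$ is $2$-uniform at two of the generators.
\item If $\dim\gr_3=2$, then $P/D_4=P_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\xi^4=\eta^4=\zeta^4=0$. In (c), $P/D_4$ is a quotient of $P_0$ of order $128$.

For (b) we may assume $\beta_x=0$, so that $\xi^2$ is central. Put $\kappa=[\xi,\eta]$ and $\gamma=[\beta_y,\eta]=[\eta^2,\kappa]$. Then $[\kappa,\xi]=[\beta_y,\xi]=0$, and $\zeta^4=0$ gives $\gamma=\kappa^2$. It follows that $[\gamma,\xi]=0$, and also $[\gamma,\eta]=[\xi,\eta^4]=0$. So each non-zero $\gr_n$ with $n\geq3$ is spanned by the class of a single element $w^{2^r}$, where $w=[y^2,x]$ or $w=[y^2,[x,y]]$. As $w$ is the product of $y^2$ and a conjugate of $y^2$, and $y^4=1$, the element $y^2w^{2^r}$ is conjugate to $y^2$. Thus every element of $y^2D_n$ is conjugate to an element of $y^2D_{n+1}$. By induction, $y^2D_3$ is a single conjugacy class, and it contains $g^2$ for all $g\in y\Phi(P)$. The same argument applies to $z$.
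\end{proof}

We call $[2,8,8]$ and $[2,4,8]$ the \emph{$8$-types}. For a quotient $P$ of an $8$-type, let $J=J(P)$ be the normal closure of $y^4$ and $z^4$.

\begin{lemma}\label{248}
Let $P$ be a non-cyclic $2$-quotient of an $8$-type $T$, and let $t\in\{y,z\}$.
\begin{enumerate}[(a)]
\item Every element of $t\Phi(P)$ is conjugate to an element of $t^{\pm1}J$. If $J$ is elementary abelian and $(t-1)^3J=0$, then $P$ is $4$-uniform at $t$.
\item $J$ is central and elementary abelian, or $|J|\leq|P|/32$. The former holds if $|P|\leq64$.
\item Let $|P|\leq512$. Then $J$ is elementary abelian. Moreover, $P$ is $4$-uniform at $t$ if $|P|\leq256$, or if $T=[2,4,8]$ and $t=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Remark~\ref{facts}(4) to $P/J$, and use that $1+t+t^2+t^3=(t-1)^3$ in characteristic $2$.

(b) We have $J\leq D_4$. If $\gr_3\neq0$, then $|P:D_4|\geq32$. If $\gr_3=0$, then $\xi^2=\eta^8=\zeta^8=0$ gives $D_5=1$.

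(c) We may assume $|J|\leq16$. Choose $J_0\trianglelefteq P$ in $J$ such that $J_0$ and $J/J_0$ have order at most $4$. Then $\Phi(P)$ acts trivially on both, so $J_0$ is central in $J$. If $J/J_0$ is cyclic, $J$ is abelian. Otherwise $\Phi(P)$ acts on $J$ through the elementary abelian group $\operatorname{Hom}(J/J_0,J_0)$. Since $J\leq\Phi(\Phi(P))$, again $J$ is abelian. Being generated by involutions, it is elementary abelian.

If $(t-1)^3J\neq0$, then $|J|=16$, $|P|=512$, and $t$ fixes only one non-trivial element of $J$, which must be central in $P$. For $T=[2,4,8]$ and $t=z$ this element is $z^4$, which would give $J=\langle z^4\rangle$.
\end{proof}

For the rest of this section, suppose that $G$ is a $2$-group.

\begin{lemma}\label{smallQ}
If $h_k=2$, then $T_i=T_j=[4,4,4]$; in particular $|Q_k|\leq64$ always. If $T_i=[4,4,4]$, then $D_3(G_i)\leq A$. If $T_i$ is an $8$-type, then $[J(G_i),G_i]\leq A$.
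\end{lemma}

\begin{proof}
By Lemmas~\ref{structure}(b) and~\ref{248}(b), it suffices to prove the first assertion and that $D_3(Q_k)=1$ when $T_i=[4,4,4]$. Both are clear if $Q_k$ is cyclic, so assume it is not.

Let $T_i=T_j=[4,4,4]$ and $\gr_3(Q_k)\neq0$. Then $|Q_k|=32$, $h_k=2$, $D_4=1$ and, say, $\xi^2=0$. The class of $y_i$ in $Q_k$ is then $y_iQ_k'$, so every element of $y_i\Phi(Q_k)$ is conjugate to $y_i^{\pm1}$. This coset contains a generator of $T_j$, and Lemma~\ref{free}(b) gives the contradiction $4\mid h_k$.

Let $T_i=[4,4,4]$ and let $T_j$ be an $8$-type. Then $|Q_k|\leq64$, so $Q_k$ is $4$-uniform at $y_j$ and $z_j$. Both cosets contain a generator of $T_i$, hence $J(Q_k)=1$. Thus $z_j^{\pm1}$ is conjugate in $Q_k$ to a generator of $T_i$, and $8\mid h_k$. So $|Q_k|\leq16$ and $\gr_3(Q_k)=0$.

Finally let $T_i,T_j$ be $8$-types and $h_k=2$. Then $|Q_k|\geq32$, so $Q_k$ is not dihedral, and $x_i,x_j$ lie in the same coset of $\Phi(Q_k)$. One of $y_j,z_j$ is thus conjugate to $z_i^{\pm1}w$, where $w$ lies in the subgroup $J$ defined by $T_i$. Either $J$ is central and elementary abelian, or $T_i=[2,4,8]$ and $J$ is generated by $z_i^4$ and a central involution. In both cases $(z_i^{\pm1}w)^2=z_i^{\pm2}$, which gives $4\mid h_k$.
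\end{proof}

We note one consequence. Let $T_i=[4,4,4]$ and let $s,t$ be two distinct generators whose squares are trivial in $Q$. Then $[s^2,t]\in A$ is both inverted and centralized by $s^2$, and similarly for $[t^2,s]$. By Lemma~\ref{444}(a),
\begin{equation}\label{D3}
D_3(G_i)\ \text{is an elementary abelian subgroup of }A.
\end{equation}

\begin{proposition}\label{no2}
The group $G$ is not a $2$-group.
\end{proposition}

\begin{proof}
In Steps 1--3 we assume that $Q$ is not cyclic. The three non-trivial cosets of $\Phi(G_i)$ are then identified, for all $i$, with those of $\Phi(Q)$. Let $t_1,t_2,t_3$ be the generators of $T_1,T_2,T_3$ in one coset. We claim:
\begin{equation}\label{principle}
\text{if $G_i$ and $G_j$ are $e$-uniform at this coset, then $t_1^e=t_2^e=t_3^e=1$.}
\end{equation}
Indeed, if $g\in G$ lifts $t_k$, then $g^e$ has a fixed point on each curve. In particular, by Lemma~\ref{444}, at most one $G_i$ of type $[4,4,4]$ fails to map onto $P_0$.

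\smallskip
\noindent\textbf{Step 1.} \emph{Not all types are $[4,4,4]$.} Otherwise $I=512$ and, say, $G_1$ and $G_2$ map onto $P_0$. By \eqref{count} they equal $P_0$, and $Q_1=Q_2=Q=\Z_2^2$. So $K_3$ identifies $\Phi(G_1)$ and $\Phi(G_2)$ with one $Q$-module $M$, and $\Phi(G_3)=A\leq M$. The group $G$ contains all $(v_1,v_2,v_3)\in M\times M\times A$ with product $1$.

For each coset, the classes of $t_1^2$ and $t_2^2$ are disjoint, by freeness. They are therefore the two cosets of $\langle\beta_{t_1}\rangle$ in $C_M(t_1)\setminus Z$, and their product is $Z\setminus\langle\beta_{t_1}\rangle$. Letting the coset vary, we see that every non-trivial element of $Z$ is a product $v_1v_2$ in which $v_\nu$ has a fixed point on $C_\nu$. Allowing one factor to be trivial, the same holds for every element of $C_M(t_1)\setminus Z$. It thus holds for $t_3^2\in C_M(t_1)$, and the action is not free.

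\smallskip
\noindent\textbf{Step 2.} \emph{If $T_i$ is an $8$-type, then $G_i$ is $4$-uniform at $z_i$. It is $4$-uniform at $y_i$ as well, unless all types are $[2,4,8]$, $q=8$, and $y_i$ has order $4$ in $Q$.}

Let $J=J(G_i)$ and $t\in\{y_i,z_i\}$. If $J$ is elementary abelian and $t^2$ is trivial in $Q$, then $(t-1)^3J=(t^2-1)(t-1)J=0$, because $[J,G_i]\leq A$. If $q\geq8$, then $n_i\leq I/q\leq512$, with equality only if $q=8$ and all types are $[2,4,8]$. So Lemma~\ref{248} proves the claim in this case.

If $q=4$, it suffices to show that $J$ is elementary abelian. For $u\in\{y_i^4,z_i^4\}$, every commutator $[u,g]$ lies in $A$ and is inverted by $u$, so it has order at most $2$. Thus $[J,G_i]$ is elementary abelian and centralized by all squares. Finally $[y_i^4,z_i^4]=[y_i^4,z_i^2]^2=1$.

\smallskip
\noindent\textbf{Step 3.} \emph{$Q$ is cyclic.} Suppose that all types are $[2,4,8]$. By \eqref{principle}, $z_1,z_2,z_3$ lie in different cosets, and no $G_i$ is $4$-uniform at $y_i$. So $q=8$ and all $y_i$ have order $4$ in $Q$. The $y_i$ occupy at least two cosets, and so do the involutions $x_i$. This is impossible, since squaring is constant on the cosets of $\Phi(Q)$.

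Hence each $G_i$ of $8$-type is $4$-uniform at $y_i$ and $z_i$. By \eqref{principle}, any two $8$-types must both be $[2,4,8]$, with their generators $y$ in the same coset and their generators $z$ in different ones. Two cases remain.
\begin{itemize}
\item $T_1=T_2=[2,4,8]$ and $T_3=[4,4,4]$. Then $G_3$ is $4$-uniform at neither of the cosets of $z_1$ and $z_2$, so it maps onto $P_0$. These are the cosets of $x_2$ and $x_1$. Thus $Q$ is dihedral and both cosets consist of reflections.
\item $T_1$ is the only $8$-type. Then neither $G_2$ nor $G_3$ is $4$-uniform at the coset of $z_1$, and, say, $G_3$ maps onto $P_0$. Since $P_0$ has exponent $4$, we get $n_3\geq256$. As $I\leq1024$, this gives $q=4$.
\end{itemize}
In both cases \eqref{D3} holds for $G_3$, and the generator $t$ of $T_3$ in the coset of $z_1$ has trivial square in $Q$. For $g\in t\Phi(G_3)$ we get $g^2\in t^2D_3(G_3)$, and so $g^4=1$. Thus $G_3$ is $4$-uniform at $t$, a contradiction.

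\smallskip
\noindent\textbf{Step 4.} \emph{The case of cyclic $Q$.} If $Q_j$ and $Q_k$ were both non-cyclic, then $K_jK_k\leq\Phi(G_i)$, and $Q$ would be non-cyclic. So we may assume that $Q_1$ and $Q_2$ are cyclic. Then $K_1$ and $K_2$ are abelian by Lemma~\ref{structure}, and so is $K_1K_2=\ker(G_3\to Q)$.

Among the generators of $T_3$ that generate both $Q_1$ and $Q_2$, choose one of largest period $m$. The preimage in $G$ of the cyclic group it generates maps onto $G_1$ and $G_2$, and acts freely on $C_1\times C_2$. The quotient is a Beauville surface with $\chi(\OO)=\alpha_3/m$. Its group $B$ is a non-cyclic common quotient of $G_1$ and $G_2$, of order $\alpha_1\alpha_2\alpha_3/m$, in which the periods are preserved. By freeness, $B$ is not $e$-uniform at any generator of order greater than $e$.

We claim that $T_1=T_2=[4,4,4]$. If $\alpha_3/m\leq2$, this follows from Lemma~\ref{248}(c). Otherwise $T_3$ is an $8$-type and $m<8$. If $q=1$, then $G_3$ is abelian, so $T_3=[2,8,8]$ and $n_3\leq16$. If $q>1$, then no generator of period $8$ generates $Q$. So $T_3=[2,4,8]$, $q=2$, and $K_1K_2$ is an abelian quotient of the subgroup $[2,8,8]$, whence $n_3\leq32$. Either way $h_3=2$, and Lemma~\ref{smallQ} proves the claim.

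By Lemma~\ref{444}, $B$ maps onto $P_0$, and so do $G_1$ and $G_2$. In particular $m\neq\alpha_3$, so $T_3=[2,8,8]$ is possible only for $q=1$.

In $G_1$, the abelian normal subgroup $K_2$ contains $D_3(G_1)$. Its image in $P_0$ lies in $M$, since no element outside $M$ commutes with all its conjugates. As $Q_2=G_1/K_3$ is cyclic of order at most $4$, the subgroup $K_3$ meets $t\Phi(G_1)$ for some generator $t$, and then $t^2\in K_3$. Since $K_2$ commutes with $K_3$, its image in $P_0$ is $Z$ or $\langle t^2\rangle Z$. Therefore
\[
K_2=D_3(G_1)\qquad\text{or}\qquad K_2=\langle t^2\rangle D_3(G_1),
\]
and $K_2\leq K_3$ in $G_1$. So $K_2=A$ and $Q_2=Q$. By symmetry $Q_1=Q$, and $G_3/A=Q$.

Both $Z$ and $\langle t^2\rangle Z$ have the trivial module $\Z_2^2$ as a quotient. Hence $G_3$ has an abelian quotient which is an extension of $Q$ by $\Z_2^2$. For $q=4$, neither $[4,4,4]$ nor $[2,4,8]$ has such a quotient. So $q\leq2$, and $A$ is elementary abelian by \eqref{D3}. Now $G_3$ has exponent at most $4$, and one of its generators lies in $A$. This fits none of the $2$-types.
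\end{proof}

\section{Groups of order $2^a3^b$}\label{three}

In this section $v=v_3$, and $\overline H$ stands for $H/O_{3'}(H)$. We begin with the $9$-types, for which $u$ denotes a power of $z$ of order $3$.

\begin{lemma}\label{meta}
If $H$ is a finite solvable quotient of a $9$-type in which $u\neq1$, then the Sylow $3$-subgroup $P$ of $H$ is not metacyclic.
\end{lemma}

\begin{proof}
Suppose that it is. If $P$ is not normal in $\overline H$, then by Remark~\ref{facts}(2), $\overline H$ has a section which is an extension of $\SL(2,3)$ by $\F_3^2$. This extension splits, because $-1$ acts without fixed points. So it contains the Heisenberg group of order $27$, which is not metacyclic. Thus $P$ is normal. As $P$ is regular, its elements of order at most $3$ form a subgroup. The quotient of $\overline H$ by this subgroup has order at most $2$, since the generators of period $3$ die in it. So $P$ has exponent $3$, contrary to $u\neq1$.
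\end{proof}

\begin{proposition}\label{no9}
If $|G|=2^a3^b$, then no $T_i$ is a $9$-type.
\end{proposition}

\begin{proof}
Let $T_1$ be a $9$-type, and suppose that $u_1\neq1$ in $Q_3$. A $3$-group of order at most $27$ with an element of order $9$ is metacyclic. So $v(Q_3)=4$, $T_2$ is a $9$-type and $3\nmid h_3$. By Lemma~\ref{free}(c), a Sylow $3$-subgroup of $Q_3$ is a product of two cyclic groups of order $9$. It is then metacyclic \cite[III.11.5]{Hup}, a contradiction.

Hence $u_1$ dies in $Q_3$, and likewise in $Q_2$. So $u_1$ lies in the Sylow $3$-subgroup $B$ of $A$. Lemma~\ref{free}(b) gives $3\mid h_3$. If $T_2$ is a $9$-type as well, then $\langle u_1\rangle\times\langle u_2\rangle\leq G_1\times_{Q_3}G_2$ acts freely on $C_3$, and $9\mid h_3$. In all cases $v(Q_3)\leq2$, and likewise $v(Q_2)\leq2$. We shall find a second $9$-type $T_j$ such that $\langle u_1\rangle$ and $\langle u_j\rangle$ are conjugate subgroups of $A$, after renumbering if necessary. By Lemma~\ref{structure}(a), this contradicts freeness.

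The group $Q$ is a quotient of one of the Euclidean groups $[2,3,6]$ and $[3,3,3]$. Let $D\trianglelefteq Q$ be the $2$-part of the image of the translations. Then $D=[D,y_1]$.

\smallskip
\noindent\textbf{Case 1: $W=[B,D]\neq1$.} The element $y_1$ permutes the non-trivial characters of $D$ freely, so each composition factor of the $Q$-module $W$ has dimension divisible by $3$. As $q^2|A|$ divides $I$ and $v(I)\leq6$, we get $v(Q)=1$, $W\simeq\F_3^3$ and $v(I)\geq5$. So $T_2$, say, is a $9$-type. The subgroups of order $3$ of $Q$ are conjugate, and the fixed vectors of each form a line in $W$. For $i=1,2$ we have $v(G_i/W)\leq2$, so $u_i\in W$ by Lemma~\ref{meta}. The $3$-part of $z_i$ fixes $u_i$. It is non-trivial in $Q$, since otherwise $Q$ would be a quotient of $\Z_3$ or $\Sym_3$ and $D=1$. Thus $\langle u_1\rangle$ and $\langle u_2\rangle$ are conjugate.

\smallskip
\noindent\textbf{Case 2: $[B,D]=1$.} Since $Q/D$ has a normal Sylow $3$-subgroup, the $3$-elements centralize all chief factors in $B$. Let $T_i$ be any $9$-type. As $v(Q_j),v(Q_k)\leq2$, they centralize all $3$-chief factors of $G_i$. So the Sylow $3$-subgroup $P_i$ is normal in $\overline{G_i}$. This rules out $[2,3,9]$, and shows that $P_i$ is a quotient of $[3,3,9]$, which has index $2$ in $[2,3,18]$. The element $u_i$ dies in every quotient of $P_i$ of class at most $2$. Thus $P_i$ has class at least $3$ and $v(G_i)\geq4$. As $P_i'\leq B$, we also get $3\mid q$. By \eqref{count}, $v(I)\geq5$, so there are at least two $9$-types.

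If $v(G_i)=4$, then $P_i$ has maximal class and its centre is conjugate to $\langle u_i\rangle$. So $\langle u_i\rangle$ is the fixed subgroup in $B$ of a Sylow $3$-subgroup of $Q$. If this happens twice, we are done. Otherwise $v(I)=6$, all three types are $9$-types, and we may assume $v(G_1)=v(G_2)=5$ and $v(Q_1)=v(Q_2)=v(Q)=1$.

A Sylow $3$-subgroup $\widetilde B$ of $K_3$ now has order $81$. It contains the central subgroup $B$ with index at most $3$, so it is abelian. We may regard it as a maximal subgroup of both $P_1$ and $P_2$. The normal subgroups of index $3$ in $[3,3,9]$ have signature $(9,9,9)$, signature $(3,3,3,3)$, or genus one and a single period. The abelianization is too small in the second case and kills $u$ in the third. So $\widetilde B\simeq\Z[\omega]/9$, where $\omega$ is a primitive cube root of unity through which $P_i$ acts, and $u_i$ corresponds to $3$ times a unit. Hence $\langle u_1\rangle$ and $\langle u_2\rangle$ are among the three subgroups of order $3$ not fixed by $\omega$. These are conjugate.
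\end{proof}

The next two lemmas concern the set $\mathcal L$.

\begin{lemma}\label{normal3}
Let $H$ be a common quotient, of order $2^a3^b$, of $T\in\mathcal L$ and a triangle group $T'$. If $H$ has a normal Sylow $3$-subgroup, then the $2$-part of $y\in T$ is conjugate in $H$ to a power of a generator of $T'$.
\end{lemma}

\begin{proof}
The largest $2$-quotient of $H$ is cyclic or a quotient of $[2,4,4]$. Apply (4) and (1) of Remark~\ref{facts}.
\end{proof}

Suppose that $H$ has order $3\cdot2^a$ and that its Sylow subgroup $\langle\tau\rangle$ of order $3$ is not normal. Put $O=O_2(H)$ and $C=C_O(\tau)$. Then $H/O$ is $\Z_3$ or $\Sym_3$, and $|O:C|$ is a power of $4$ greater than $1$. If $H/O=\Sym_3$, then $O/\Phi(O)$ maps onto the simple module $\F_2^2$, so $H$ maps onto $\Sym_4$. Every generating triple of $\Sym_4$ contains a $4$-cycle.

\begin{lemma}\label{third}
Let $T\in\mathcal L$ and let $T'$ be a $2$-type or a $3$-type. Let $H$ be a common quotient of order $\alpha(T)\alpha(T')/3$ in which the periods of $T'$ are preserved. Then some involution of $T$ becomes trivial in $H$, or conjugate to an involution of $T'$.
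\end{lemma}

\begin{proof}
Assume the contrary. By Lemma~\ref{normal3}, $H$ has a non-normal Sylow $3$-subgroup $\langle\tau\rangle$, and we use the notation above. First note that
\begin{equation}\label{sixteen}
|O|=16\ \text{ and }\ O=[O,\tau]\quad\text{imply}\quad C=1.
\end{equation}
Otherwise $C$ has order $4$ and lies in $O'$. Then $O$ has maximal class \cite[III.11.9]{Hup}, and so it has no automorphism of order $3$.

\smallskip
\noindent\textbf{Case 1: $H/O=\Sym_3$.} Two generators of each triple are $2$-elements in $H$, and $H$ is not dihedral. So $T$ and $T'$ are among
\[
[2,3,8],\qquad[2,4,6],\qquad[2,4,12],\qquad[3,4,4],
\]
and the periods of $T$ are preserved as well. A Sylow $2$-subgroup of $H$ acts on the corresponding curves with rational quotient and signature $(2,4,8)$, $(2,2,2,4)$, $(2,2,4,4)$, $(2,2,4,4)$, respectively. It acts freely on the product of the two curves, and the quotient has $\chi(\OO)=1$. By Theorem~\ref{BCG}(b), one type is $[2,4,12]$ or $[3,4,4]$, and the other is one of these or $[2,4,6]$.

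If $[2,4,6]$ does not occur, then $|H|=48$ and $H$ is a central extension of $\Sym_4$ by $\Z_2$. Each triple has a generator of order $4$ over a $4$-cycle, and the squares of these are conjugate, a contradiction. If $[2,4,6]$ occurs, then $|O|=16$, and $C$ has order at most $4$ and contains a conjugate of its involution $z^3$. If the other type is $[2,4,12]$, then $C\simeq\Z_4$ and the two types share this involution. If it is $[3,4,4]$, then the largest $2$-quotient of $H$ is $\Z_2$. So $O=[O,\tau]$, contrary to \eqref{sixteen}.

\smallskip
\noindent\textbf{Case 2: $H/O=\Z_3$.} Both types have at least two periods divisible by $3$. So $T$ is $[2,6,6]$ or $[3,6,6]$, and $C$ contains an involution coming from $T$. The curve defined by $T'$ has genus $\alpha(T)/3+1\leq5$, so $\tau$ has at most $7$ fixed points on it. Their number is $\sum3|C|/m$, summed over the periods $m$ of $T'$ divisible by $3$. This excludes $T'=[3,3,6]$ and $[3,6,6]$, where $|C|\geq4$, and $T'=[2,3,12]$, where $|C|\geq8$.

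If $T'=[3,3,4]$, then $|C|=2$, which forces $|O|=32$ and $T=[2,6,6]$. Since $O$ is a quotient of $[4,4,4]$, we have $H/\Phi(O)=\Alt_4$. So $O$ is generated by two conjugates of the involution $x\in T$. But a dihedral group of order $32$ has no automorphism of order $3$.

If $T'=[2,6,6]$, then $|C|\geq4$, which forces $T=[2,6,6]$, $|O|=16$ and $|C|=4$. By \eqref{sixteen}, $[O,\tau]$ is $\Z_2^2$ or the quaternion group. Neither has an automorphism of order $2$ commuting with $\tau$, so $C$ is central in $H=[O,\tau]C\langle\tau\rangle$. As $C$ has at most three involutions, $y^3=z^3$ holds for one of the triples. Modulo this central involution, $H$ is a quotient of $[2,3,3]=\Alt_4$. This contradicts $|H|=48$.
\end{proof}

We next record where the elements of order $3$ lie in small quotients.

\begin{lemma}\label{modules}
Let $P\rtimes D$ be a quotient of a $2$-type or $3$-type $T$, where $P$ is an abelian $3$-group of order at least $9$ and $D$ is a $2$-group acting faithfully on $P$.
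\begin{enumerate}[(a)]
\item Suppose that all chief factors in $P$ have order $3$. Then $T$ is a $3$-type and $P$ is elementary abelian. Let $\Sigma\subset\mathbb P(P)$ be the set of points defined by the elements of order $3$ of $T$. With $\varepsilon\neq\varepsilon'$ denoting non-trivial characters of $D$, one of the following holds:
\begin{enumerate}[(i)]
\item $\dim P=2$ and $|\Sigma|=3$;
\item $P=1\oplus\varepsilon$ or $P=\varepsilon\oplus\varepsilon'$, and $\Sigma$ consists of the two eigenlines;
\item $P=1\oplus\varepsilon\oplus\varepsilon'$ and $\Sigma=\{(1:\pm1:0),(1:0:\pm1)\}$;
\item $P=1\oplus1\oplus\varepsilon$ and $\Sigma=\{(1:0:0),(0:1:0),(1:1:\pm1)\}$.
\end{enumerate}
\item Suppose that $P$ has a simple quotient $V\simeq\F_3^2$, on which $D$ acts through $\Delta\leq\GL(V)$. If $T$ is a $2$-type, then $\Delta\not\simeq\Dih_4$. If $T$ is a $3$-type, one of the following holds:
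\begin{enumerate}[(i)]
\item $T=[3,4,4]$ and $\Delta=\Z_4$;
\item $T=[2,4,6]$ or $[2,4,12]$, $\Delta=\Dih_4$, and $y$ acts as a rotation of order $4$;
\item $T=[2,4,12]$, $\Delta=\Z_4$, and $z$ acts with order $4$.
\end{enumerate}
The elements of order $3$ of $T$ have non-zero image in $V$ exactly in cases \textup{(i)} and \textup{(ii)}. In \textup{(ii)}, the $3$-part of $z$ spans the axis of the reflection induced by $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $D$ is elementary abelian, so $P$ is an image of the subgroup of $T$ generated by the squares. This subgroup has genus $0$. The $3$-part of its abelianization is trivial for the $2$-types. It is $1\oplus1$ for $[3,3,6]$ and $1\oplus\varepsilon$ for $[2,3,12]$, both with $|\Sigma|=3$. It is (iii) for $[2,6,6]$ and (iv) for $[3,6,6]$. For the other $3$-types it has order $3$. The two-dimensional quotients of (iii) and (iv) are of the form (i) or (ii).

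(b) The $3$-types with a $2$-quotient that is not elementary abelian are $[3,4,4]$, $[2,4,6]$ and $[2,4,12]$. Their $2$-quotients are quotients of $\Z_4$, $\Dih_4$ and $[2,4,4]$, respectively. Among the irreducible $2$-subgroups of $\GL(2,3)$, only $\Z_4$ and $\Dih_4$ arise in this way. In case (i), and whenever $\Delta=\Dih_4$, the kernel of $T\to\Delta$ has genus $0$. Then $V$ is generated by the images of elements of order $3$. The remaining assertions follow because a generator of $T$ fixes the image of its own $3$-part.
\end{proof}

In (b), the four lines of $V$ form two $\Delta$-orbits of size two, which we call the two \emph{classes}.

\begin{proposition}\label{no3}
The order of $G$ is divisible by $5$ or $7$.
\end{proposition}

\begin{proof}
Suppose not. By Propositions~\ref{no2} and~\ref{no9}, all $T_i$ are $2$-types or $3$-types, and $1\leq v(I)\leq3$.

Each $\overline{G_i}$ has a normal Sylow $3$-subgroup $P_i$. Otherwise $G_i$ has a chief factor $\F_3^2$ on which an element of order $3$ acts non-trivially. Then $v(G_i)=3$, so $3\nmid q$ and the factor is not in $A$. It is not in $Q_j$ or $Q_k$ either, since these groups have $v\leq2$.

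\smallskip
\noindent\textbf{Step 1.} \emph{Some $h_k$ is prime to $3$.} Assume that $3$ divides all $h_k$. Then $v(Q_k)\leq1$ for all $k$. The $P_i$ are abelian: if $3\mid q$, then $v(G_i)\leq2$; if $3\nmid q$, then $P_i$ is the product of the Sylow subgroups of $K_j$ and $K_k$, which are abelian by Lemma~\ref{structure}.

Suppose that $T_3$ is a $2$-type. By \eqref{count}, $T_1$ and $T_2$ are $3$-types and $v(Q_1)=v(Q_2)=0$. So $P_3\leq A$, and by Remark~\ref{facts}(3) and Lemma~\ref{modules}(a) it is a simple module $V$ of order $9$. It is then a normal Sylow subgroup of each $G_i$. Lemma~\ref{modules}(b) gives $T_1=T_2=[3,4,4]$ and $G_1\simeq G_2\simeq V\rtimes\Z_4$. Thus $A=V$, $Q_1=Q_2=Q=\Z_4$ and $n_3=36$, contrary to $8\mid\alpha_3$.

So $v(I)=3$ and $|P_i|\geq9$. The $P_i$ are elementary abelian, by Lemma~\ref{modules}(a) and coprime action. Let $P\leq P_1\oplus P_2\oplus P_3$ be the image of a Sylow $3$-subgroup of $G$, and put
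\[
\Omega=(P_1\oplus P_2\oplus P_3)/P\simeq\F_3^3 .
\]
The $P_i$ embed in the $G$-module $\Omega$, and $P_i+P_j=\Omega$. Let $\Sigma_i\subset\mathbb P(\Omega)$ be the set of points defined by the elements of order $3$ of $T_i$. By freeness, \emph{no line of $\mathbb P(\Omega)$ meets all three sets $\Sigma_i$}. In particular they are disjoint.

Assume first that all composition factors of $\Omega$ have order $3$, and apply Lemma~\ref{modules}(a). Suppose that $\Sigma_1$ consists of three points of a line $\ell$, with fourth point $o$. Both $\Sigma_2$ and $\Sigma_3$ have a point off $\ell$. Projecting from these points shows that $\Sigma_2\cup\Sigma_3$ lies on a line through $o$, contrary to $P_2+P_3=\Omega$. So (i) does not occur. If (iv) occurs, the line $\mathbb P(1\oplus1)$ meets all three sets. If (iii) occurs, it occurs only once, and the other two sets need four eigenlines, whereas $\Omega$ has three. If only (ii) occurs, we need six eigenlines, whereas $\Omega$ has at most five.

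Hence $\Omega=\varepsilon\oplus V$, with $\dim\varepsilon=1$ and $V$ simple. Each $P_i$ is $V$ or $\Omega$, and we may assume $P_1=P_2=\Omega$. By Lemma~\ref{modules}(b), each $\Sigma_i$ is a single orbit and $\varepsilon$ is non-trivial. If $P_i=\Omega$, the elements of order $3$ have non-zero $\varepsilon$-component, by Remark~\ref{facts}(3).

Suppose that case (b)(iii) holds for $T_i$. Then $P_i=\Omega$, $\Sigma_i=\mathbb P(\varepsilon)$ and $\varepsilon(z_i)=1$. So $\varepsilon$ does not factor through $\Delta=\Z_4$. Take $j\neq i$ with $P_j=\Omega$. Then $T_j\neq[3,4,4]$, so (b)(iii) holds for $T_j$ as well, and $\Sigma_j=\Sigma_i$. Thus (b)(iii) does not occur.

Consequently $\Sigma_1$ and $\Sigma_2$ consist of the points $(1:w)$ with $w$ in one class and in the other class, respectively. So $\Sigma_3$ is a class in $\mathbb P(V)$. The differences $w-w'$ of vectors from different classes meet both classes, so some line meets all three sets.

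\smallskip
\noindent\textbf{Step 2.} \emph{The structure of $G_2$.} We may now assume $3\nmid h_3$, so $v(Q_3)=v(\alpha_1\alpha_2)$ and $v(G_3)\leq1$. By Remark~\ref{facts}(3), $v(Q_3)\neq1$. If $v(Q_3)=0$, then $v(I)=1$ and the chief factor of order $3$ of $G_3$ occurs in $G_1$ or $G_2$, which the same remark forbids. So $v(Q_3)=2$. Lemmas~\ref{free}(c) and~\ref{modules} give $\overline{Q_3}=V\rtimes\Delta$, where either
\begin{itemize}
\item $\Delta=\Z_4$ and $T_1=T_2=[3,4,4]$, or
\item $\Delta=\Dih_4$ and $T_1,T_2\in\{[2,4,6],[2,4,12]\}$. Here $z_1$ and $z_2$ are non-conjugate reflections, so $z_1$ is conjugate to $x_2$ in $\Delta$.
\end{itemize}
Since $v(G_3)\leq1$, we have $3\nmid q$, and we may assume that $Q_1$ is a $2$-group. Moreover $|O_2(Q_3)|\leq4$, and $Q_3$ maps onto neither $\Z_3$ nor $\Sym_3$. So the $3$-elements centralize all $2$-chief factors of $G_2$. Therefore $G_2=P_2\rtimes D$, where $D$ is a $2$-quotient of $T_2$.

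By Remark~\ref{facts}, every $2$-element of $G_2$ of order $4$ in $\Delta$ is conjugate to $y_2^{\pm1}$. So every $2$-element of $G=G_1\times_{Q_2}G_3$ over $y_1$ has a fixed point on $C_1\times C_2$. It follows that
\begin{equation}\label{star}
y_1\ \text{is not conjugate in $Q_2$ to a power of a generator of }T_3 .
\end{equation}
By Lemma~\ref{normal3}, $Q_2$ has a non-normal Sylow subgroup of order $3$. So $P_2=V$. As $T_1$ has no quotient $\Z_3$, the group $Q_2$ maps onto $\Sym_4$, with $y_1$ going to a $4$-cycle.

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.} If $T_2\neq[2,4,12]$, then $D=\Delta$, $G_2=Q_3$ and $h_2=3$. So $K_1=1$, and $G_3=Q_2$ has order $\alpha_1\alpha_3/3$. Now Lemma~\ref{third} contradicts Lemma~\ref{free}(c).

Let $T_2=[2,4,12]$. Since $z_2^3$ has order $4$ and maps to a reflection, $|D|\geq16$. So $h_2\geq12$ and $|Q_2|\leq\alpha_1\alpha_3/12$. By \eqref{star}, $|Q_2|\geq48$, whence $\alpha_3\geq24$. As $\overline{G_3}=\Sym_3$, this leaves $T_3=[2,3,8]$ or $[2,4,6]$.

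In the first case, a Sylow $2$-subgroup of $Q_2$ is a quotient of $[2,4,8]<T_3$ of order at most $32$. By Lemma~\ref{248}, each of its elements over a $4$-cycle is conjugate to a power of $z_3$. This contradicts \eqref{star}.

In the second case, $T_1=[2,4,6]$, $|D|=16$ and $|Q_2|=48$. Then $Q_3=V\rtimes\Dih_4$, $n_3=96$, and $K_1=\langle c\rangle$ has order $2$. Since $[2,4,3]=\Sym_4$, the kernel of $Q_2\to\Sym_4$ is generated by $z_1^3$ and also by $z_3^3$. So $g=(z_1^3,z_3^3)$ lies in $G$. For the same reason, $z_3^3$ is not central in $G_3$, so it is conjugate to $z_3^3c$. Thus both $g$ and $gc$ have fixed points on $C_1\times C_3$. Their images in $D$ are the two preimages of a reflection conjugate to $x_2$ in $\Delta$. One of them is therefore conjugate to $x_2$ in $G_2$, and the action is not free.
\end{proof}

\section{Groups of order divisible by $5$ or $7$}\label{five}

\begin{proposition}\label{no7}
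No $T_i$ equals $[2,3,7]$.
\end{proposition}

\begin{proof}
Let $T_1=[2,3,7]$. The groups $Q_2$ and $Q_3$ have order at most $84\cdot42$. The non-trivial quotients of $T_1$ in this range are $\PSL(2,7)$, $\PSL(2,8)$, $\PSL(2,13)$ and an extension of $\PSL(2,7)$ by $\Z_2^3$ \cite{Con}. By \eqref{count} the third is impossible. The fourth would have to be a quotient of $[2,3,8]$, which does not map onto $\PSL(2,7)$. So $Q_2$ and $Q_3$ are trivial, $\PSL(2,7)$ or $\PSL(2,8)$.

The perfect group $G_1$ is not a central extension of one of these three groups. Indeed, $\SL(2,7)$ has no non-central involution. In the two simple groups, all subgroups of a given prime order are conjugate, so Lemma~\ref{free}(a) would give $n_1\mid84$.

If $q>1$, then $Q=Q_2=Q_3$ and $49\mid I$. So a second type is $[2,3,7]$, say $T_2$, and $Q_1=Q$. Then $|A|=I/q^2$ divides $\alpha_3/4$. Thus $\Aut(A)$ is solvable and $A$ is central, a contradiction.

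If $q=1$, then $A$ is central, so $Q_2$ and $Q_3$ are both non-trivial. Again $49\mid I$, and the same argument for a second type $[2,3,7]$ shows $Q_1\neq1$. But then $I\geq168^3$.
\end{proof}

For a quotient $H$ of a $5$-type, let $H^+$ be the normal subgroup generated by the images of the elements of order $5$. We use the following inclusions, with the indices shown:
\[
[2,5,5]\overset{2}{\trianglelefteq}[2,4,5],\qquad
[5,5,5]\overset{2}{\trianglelefteq}[2,5,10],\qquad
[5,5,5]\overset{3}{\trianglelefteq}[3,3,5]\overset{2}{\trianglelefteq}[2,3,10].
\]
Thus $H^+$ is the image of $[2,5,5]$ or $[5,5,5]$.

\begin{lemma}\label{5solv}
Let $H$ be a finite solvable quotient of a $5$-type $T$ with $1\leq v_5(H)\leq3$. Then $R=H/O_{5'}(H)$ has a normal Sylow $5$-subgroup $P$, and the following hold.
\begin{enumerate}[(a)]
\item If $T=[2,4,5]$ or $[2,5,5]$, then $R=\Dih_5$ or $\Z_5$, respectively.
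\item If $T=[2,5,10]$ or $[5,5,5]$, then $|R:P|\leq2$. If moreover $v_5(H)=2$, then $R=\Z_5\times\Dih_5$ with centre $\langle z^2\rangle$, or $R=\Z_5^2$, respectively.
\item If $T=[3,3,5]$ or $[2,3,10]$, then $H$ maps onto $F$ or $\F_{25}\rtimes\Sym_3$, respectively.
\item If $p\in\{2,3\}$ divides $|H^+|$, then so does $p^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
A solvable subgroup of $\GL(2,5)$ has a normal Sylow $5$-subgroup, so $P$ is normal by Remark~\ref{facts}(2). Then $P=R^+$. The abelianizations of $[2,5,5]$ and $[5,5,5]$ are $\Z_5$ and $\Z_5^2$, which gives (a) and (b). The third chain of inclusions above is the derived series, and $\Z_3$ acts irreducibly on $\Z_5^2$; this gives (c). For (d), pass to a quotient of $H^+$ whose Sylow $p$-subgroup is a minimal normal subgroup. It is not a direct factor, so some element of order $5$ acts non-trivially on it.
\end{proof}

\begin{proposition}\label{nonsolv}
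The group $G$ is not solvable.
\end{proposition}

\begin{proof}
Suppose that it is. By Propositions~\ref{no3} and~\ref{no7}, some $T_i$ is a $5$-type.

\smallskip
\noindent\textbf{Step 1.} \emph{The types $[3,3,5]$ and $[2,3,10]$ do not occur.} Let $T_1$ be one of them. Then $5\mid h_1$, so $T_2$, say, is a $5$-type. Hence $v_2(h_1)\leq7$ and $v_3(h_1)\leq3$. Write $G_1^+=O\rtimes P$, where $O$ is a $5'$-group; its order divides $h_1$. If $O\neq1$, then $P$ acts non-trivially on a chief factor $O/O_1$ of $G_1$. By the irreducibility of $P/\Phi(P)$, it acts through a group of order at least $25$. But $25$ divides neither $|\GL(7,2)|$ nor $|\GL(3,3)|$. So $O=1$, $v_3(G_1)=1$ and $3\nmid h_1$.

The chief factor of order $3$ of $G_1$ occurs in $G_2$ or $G_3$. So $3\mid\alpha_2\alpha_3$ by Remark~\ref{facts}(3), and $1\leq v_3(Q_1)=v_3(\alpha_2\alpha_3)\leq3$. If $T_2$ is as in Lemma~\ref{5solv}(a) or (b), then $Q_1^+$ has index at most $2$, and this contradicts (d). So the previous paragraph applies to $G_2$ as well, and $v_3(Q_1)=1$. But then $3\mid\alpha_3$, so $v_3(Q_1)\geq2$.

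\smallskip
\noindent\textbf{Step 2.} \emph{If $T_k$ is not a $5$-type, then $5\nmid n_k$.} Each $5$-chief factor of $G_k$ occurs in some $G_i$ of $5$-type. This is clear if there are two $5$-types, and if $T_i$ is the only one, it follows from $5\nmid|Q_i|$. By Step 1, the factor has order $5$ and $G$ acts on it by $\pm1$. So $G_k$ would map onto $\Z_5$ or $\Dih_5$, which is impossible.

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.} Suppose that $5\nmid h_k$. By Lemma~\ref{structure}(c) and Step 2, one of $T_i,T_j$ is a $5$-type. Then $5$ divides $|Q_k|$, so both are, and $v_5(Q_k)=2$. By Lemma~\ref{5solv}, either both types are $[5,5,5]$ and $h_k=1$, or both are $[2,5,10]$ and $\langle z_i^2\rangle$ is conjugate to $\langle z_j^2\rangle$ in $Q_k$. Neither is possible.

So $5$ divides all $h_k$. All types are then $5$-types with $v_5(G_k)\geq2$, hence equal to $[2,5,10]$ or $[5,5,5]$. Since $I$ divides $1000$, each $G_k^+$ is a $5$-group by Lemma~\ref{5solv}(d). Thus $|G|=h_1h_2h_3$ is a power of $5$, contrary to our standing assumption.
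\end{proof}

A non-abelian chief factor of $G$ lies in some $Q_k$, say in $Q_3$. As $|Q_3|\leq48^2/2$ and its prime divisors are $2,3,5$, the factor is $\Alt_5$ or $\Alt_6$. The group $S$ of automorphisms that $G$ induces on it is a quotient of $Q_3$. We may assume that $T_1$ is a $5$-type.

\begin{lemma}
The group $S$ is $\Alt_5$ or $\Sym_5$.
\end{lemma}

\begin{proof}
Suppose that the factor is $\Alt_6$. Since $S$ is not solvable and has no element of order $9$, it is not a quotient of a $9$-type. So $v_3(\alpha_1)=v_3(\alpha_2)=1$ and $3\nmid h_3$. If $T_1=[3,3,5]$, then $S=\Alt_6$, and \eqref{count} forces $T_2=[2,3,8]$. But $\Alt_6$ has no element of order $8$, and $[2,3,4]=\Sym_4$. If $T_1=[2,3,10]$, then $S$ has an element of order $10$, so $Q_3=S=\PGL(2,9)$. All elements of order $3$ of this group are conjugate, contrary to Lemma~\ref{free}(c).
\end{proof}

Let $\Theta$ be the last term of the derived series of $G$. If $G_3$ is solvable and $Q_3=S$, then $\Theta\leq K_3$. By Lemma~\ref{structure} it is a perfect central extension of $\Alt_5$, so it is $\Alt_5$ or $\SL(2,5)$. Note that $\SL(2,5)$ is not a quotient of $[2,5,5]$, since its only involution is central.

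\begin{proposition}\label{S5}
If $S=\Sym_5$, then $G=G_1=\Sym_5\times_{\Z_2}E$, $G_2=\Sym_5$ and $G_3=E$. The types are $[2,4,5]$, $[3,4,4]$, $[2,4,5]$.
\end{proposition}

\begin{proof}
The group $\Sym_5$ is not generated by a transposition and an element of order at most $3$. So $T_1=[2,4,5]$, and since $3\mid\alpha_2$ we get $T_2\in\mathcal L$. The kernel of $Q_3\to\Sym_5$ has order at most $4$. Hence $Q_3^+$ is a perfect central extension of $\Alt_5$, and so equals $\Alt_5$. Thus $Q_3=\Sym_5$ and $h_3=\alpha_2/3\in\{2,4,8\}$.

The group $G_3$ is solvable. Otherwise $Q_1$ or $Q_2$ maps onto $\Sym_5$, because neither $T_1$ nor $T_2$ maps onto $\Alt_5$. Then $5\mid\alpha_3$, so $T_3=[2,4,5]$ and $3\nmid n_3$, which is absurd.

Suppose that $5\nmid\alpha_3$. Then $v_5(G_1)=1$, so $G_1^+=\Theta=\Alt_5$ and $h_1=3$. Thus $G_3=Q_1$ has order $\alpha_2\alpha_3/3$. By Lemma~\ref{meta}, $T_3$ is not a $9$-type. Now Lemma~\ref{third} contradicts Lemma~\ref{free}(c).

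So $T_3$ is a $5$-type, $v_5(I)=2$, and $G_3$ maps onto $\Z_5$ or $\Dih_5$. Its chief factor of order $5$ does not occur in $G_2$, since otherwise $G_2/\Theta$ would map onto the same group. So it lies in $Q_2$, and $Q_2$ maps onto $\Dih_5$. Hence $T_3$ is $[2,4,5]$ or $[2,5,10]$, and $|G_3^+|$ is even. Lemma~\ref{5solv}(d) gives $n_3\geq160$. Therefore $T_3=[2,4,5]$, and $(\alpha_2,n_3)$ is $(12,160)$ or $(24,320)$.

Put $O=O_2(G_3)$. Then $O=[O,z_3]$, so $O/\Phi(O)=\F_{16}$ and $G_3/\Phi(O)=E$. As $T_2$ does not map onto $\Dih_5$, the chief factor $\F_{16}$ lies in $Q_2$, and $|Q_1|\leq2$. So $Q_2$ maps onto $E$ and $|K_1|\leq n_3/160$. Since $G_1$ has only one subgroup of index $2$, we get $Q=Q_1=\Z_2$ and $K_2=G_3^+$.

Suppose that $\alpha_2=24$, so $T_2=[2,4,6]$. In $\Sym_5$, the elements $y_2$ and $z_2$ have orders $4$ and $6$, so $x_2$ is even. As $|G_2|\leq240$ and $x_2$ is an involution, $\Theta\neq\SL(2,5)$. So $\Theta=\Alt_5$ and $G_1^+=\Theta\times K_2$. Write $y_1^2=\theta w$ accordingly. Then $\theta$ and $w$ are involutions, and $w\in O\setminus\Phi(O)$, because $E$ is not a quotient of $[2,2,5]$. We show that $\theta w\in G$ has a fixed point on $C_2$ and on $C_3$ as well.

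The group $G_2/\Theta$ is an abelian quotient of $T_2$, so $y_2^2\in\Theta$, and $\theta$ is conjugate to $y_2^2$. Next, $|O|=32$, and squaring defines a non-zero $\mu_5$-invariant quadratic form on $\F_{16}$. It is non-degenerate by irreducibility, so it has $5$ or $9$ non-trivial zeros. They must therefore form a single $\mu_5$-orbit. As $O$ is extraspecial, all its non-central involutions are conjugate in $G_3$. So $w$ is conjugate to $y_3^2$, and the action is not free.

Hence $\alpha_2=12$ and $K_1=1$, which gives the stated groups. All involutions of $E\setminus E^+$ are conjugate, so $x_1$ has a fixed point on $C_3$. Its image in $\Sym_5$ is a transposition, which must act freely on $C_2$. Thus $T_2=[3,4,4]$.
\end{proof}

\begin{proposition}\label{A5}
Suppose that $G$ induces $\Alt_5$ on every non-abelian chief factor. Then, after renumbering, $G=G_1=\Alt_5\times F$, $G_2=\Alt_5$ and $G_3=F$. The types are $[3,3,5]$, $[2,5,5]$, $[3,3,5]$.
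\end{proposition}

\begin{proof}
A type that maps onto $\Alt_5$ is a $5$-type other than $[2,4,5]$. So we may assume that
\[
(\alpha_1,\alpha_2)\in\{(15,20),\ (30,10),\ (30,20),\ (30,30)\}.
\]
The kernel of $Q_3\to\Alt_5$ is trivial or of prime order $p$. In the latter case $Q_3$ is $\Alt_5\times\Z_p$ or $\SL(2,5)$, and $T_1=[2,3,10]$. Then $p=2$ and $T_2=[2,5,5]$, which has neither group as a quotient. So $Q_3=\Alt_5$, and $h_3=5,5,10,15$ in the four cases.

Suppose that $G_3$ is not solvable. Then $T_3$ maps onto $\Alt_5$, and $3600$ divides $I=60n_3$. This forces $I=18000$, with two types equal to $[2,3,10]$. Each $G_k\times Q_k$ has composition factors $\Alt_5,\Alt_5,\Z_5$. The factor $\Z_5$ occurs in two of the $G_k$, necessarily as a direct factor. But $[2,3,10]$ has no quotient $\Z_5$.

So $G_3$ is solvable, $q=1$, and $A$ is central. Suppose that $5\nmid|A||Q_2|$. Then $v_5(Q_1)=v_5(G_3)\geq1$. If $T_2=[2,3,10]$, we interchange the indices $1$ and $2$. Otherwise $Q_1$ maps onto $\Z_5$ or $\Dih_5$, so $T_3$ is a $5$-type and $v_5(Q_1)=2$. Lemma~\ref{5solv} gives $T_2=T_3=[2,5,10]$. Then $n_3=50=|Q_1|$, so $K_2=1$ and $G_1=\Alt_5$. This is impossible, since $T_1=[2,3,10]$ and $\Alt_5$ has no element of order $10$.

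We may therefore assume that $5$ divides $|A||Q_2|$, and hence the order of $G_1/\Theta$. By Lemma~\ref{5solv}(c), $G_1$ has the non-central chief factor $\F_{25}$, which must lie in $Q_2$. So $Q_2$ and $G_3$ map onto $F$ or $\F_{25}\rtimes\Sym_3$, according to $T_1$. Then $25\mid n_3$, so $T_3$ is a $5$-type, and $T_3=T_1$. Now $|G_3^+|=5h_3\leq75$, and Lemma~\ref{5solv}(d) gives $h_3=5$. So $G_3=Q_2$, $K_1=1$ and $G_2=\Alt_5$. This excludes $T_2=[2,5,10]$ and leaves $(\alpha_1,\alpha_2)=(15,20)$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We have shown that $G$ is a $5$-group or is as in Proposition~\ref{S5} or~\ref{A5}. It remains to list the free actions. Recall that a pure braid acts on a generating triple by a simultaneous conjugation, and that every conjugation arises in this way.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $G$ is a $5$-group. Then all types are $[5,5,5]$ and $I=125$. There are two possibilities.

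If some $h_k$ equals $1$, say $h_3$, then $Q_3=\Z_5^2$ and $G_3=\Z_5$. For $q=5$ we get $G=\Z_5^2$. For $q=1$ we have $Q_1=Q_2=1$, because $G_1$ and $G_2$ are $2$-generated. Then $A=\Z_5$ and $K_3\simeq G_1\simeq G_2\simeq\He(5)$, so $G=K_3\times K_2=\He(5)\times\Z_5$.

Otherwise all $|Q_k|\leq5$. If $q=1$, the $K_i$ are abelian, and if $q=5$, all $n_i=25$. In both cases $G$ is abelian. Hence all $G_i=\Z_5^2$ and $G=\Z_5^3$.

\smallskip
\noindent\textbf{The group $\Z_5^2$.} We rederive the count of \cite{FGR}, since we need it for the next case; compare also \cite{GJT}. The action is free if and only if the first two triples $S_1,S_2$ span complementary sets of three lines in $\F_5^2$. Normalize $S_1=\{(1,0),(0,1),(-1,-1)\}$. Then $S_2$ is one of the four multiples of $\{(1,-1),(1,2),(-2,-1)\}$. The stabilizer $\Sym_3$ of $S_1$ acts on these through its sign. So the ordered pairs $(S_1,S_2)$ form two $\GL(2,5)$-orbits, with stabilizer $\Z_3$.

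Swapping $S_1$ and $S_2$ interchanges these orbits. Otherwise an involution of $\GL(2,5)$ would interchange the two sets of lines, although it has an eigenvector. The third curve is given by a non-zero linear form $\F_5^2\to\F_5$ and the triple $\{1,1,3\}$. As $\Z_3$ acts freely on the $24$ forms, $\mathcal N=8$.

\smallskip
\noindent\textbf{The group $\He(5)\times\Z_5$.} Use $K_3$ to identify $G_1$ and $G_2$ with $\He(5)$, and $K_2$ to identify $G_3$ with its centre. The data are two generating triples of $\He(5)$ and one of its centre, up to $\Aut(\He(5))$, braids, and interchange of the first two curves. The action is free if and only if the images $S_1,S_2$ in $\F_5^2$ are as above. All lifts of a generating triple from $\F_5^2$ to $\He(5)$ are conjugate, and $\Aut(\He(5))$ maps onto $\GL(2,5)$. So we may fix the first two triples. The remaining stabilizer $\Z_3$ has determinant $1$ and acts trivially on the centre. The centre has four unordered generating triples, so $\mathcal N=4$.

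\smallskip
\noindent\textbf{The group $\Z_5^3$.} We use a projective description; a similar one appears in \cite[Section 4]{Ruh}. The $G_i$ embed as three distinct planes in $\Omega=(G_1\oplus G_2\oplus G_3)/G\simeq\F_5^3$, and these planes determine $G$. The action is free if and only if every choice of one vector from each triple is a basis of $\Omega$.

Suppose that the planes share a non-zero vector $o$. Write them as $\langle e_i,o\rangle$ with $e_1+e_2+e_3=0$. The vectors $e_i+s_io$ are dependent when $s_1+s_2+s_3=0$. At most one triple contains a multiple of $o$, so two of the $s_i$ take three values each. Their sum takes every value in $\F_5$, and the action is not free.

So the planes are $\langle e_i,e_{i+1}\rangle$ for a basis $e_1,e_2,e_3$, with indices modulo $3$. Let $R_i$ be the set of $r\in\F_5^*$ such that the $i$-th triple contains a multiple of $e_i+re_{i+1}$. The determinant of the vectors $e_i+r_ie_{i+1}$ is $1+r_1r_2r_3$, so $-1\notin R_1R_2R_3$. The $R_i$ are non-empty, and therefore $|R_i|+|R_j|\leq4$. Each coordinate axis meets at most one triple, so $\sum|R_i|\geq6$. Thus all $|R_i|=2$ and each triple meets exactly one axis. Moreover $|R_iR_j|\leq2$, which forces $R_i=\{\pm b_i\}$. After renumbering and rescaling the basis, the triples are
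\[
\{e_i+b_ie_{i+1},\ e_i-b_ie_{i+1},\ -2e_i\},\qquad i=1,2,3.
\]
The action is free if and only if $b_1b_2b_3\neq\pm1$. The triples determine the basis up to cyclic permutation, and the $b_i$ up to sign. So the classes are $(b_1,b_2,b_3)=(1,1,2)$ and $(2,2,2)$, and $\mathcal N=2$.

\smallskip
For the last two groups we use that, up to conjugation in $\Sym_5$, there is exactly one generating triple of $\Alt_5$ of each of the types $[3,3,5]$ and $[2,5,5]$, and exactly one of $\Sym_5$ of each of the types $[2,4,5]$ and $[3,4,4]$. Indeed, in the first three cases a given $5$-cycle $z$ admits five choices of $x$. In the last case a given $3$-cycle $x$ admits six choices of $y$. These numbers are the orders of the centralizers. For $[2,5,5]$, the example $z=(1\,2\,3\,4\,5)$, $x=(1\,3)(2\,4)$ shows that $y$ and $z$ are not conjugate in $\Alt_5$. So these triples form a single braid orbit.

In both cases, then, there is only one choice for the triple of $C_2$. Any two generating triples of type $T_1$ of $G_2$ and $G_3$ combine to one of $G$, because the largest common quotient of these groups is trivial in the first case and $\Z_2$ in the second. The equalities $300\cdot3\cdot5=4500$ and $240\cdot10\cdot4=9600$ show that a free action has $\chi(\OO_X)=-1$.

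\smallskip
\noindent\textbf{The group $\Alt_5\times F$.} In a generating triple of $F$ of type $[3,3,5]$, the element $z$ is the translation by some $b\neq0$. After a braid move, $x$ is the multiplication by a fixed primitive cube root of unity. So the braid orbits correspond to the classes of $b$ in $\F_{25}^*/\mu_3\simeq\Z_8$. The group $\Aut(F)$ acts on $\Z_8$ by translations and by the Frobenius map $b\mapsto5b$. We normalize the class of the first triple to $b_1=0$.

The elements $x_1$ and $y_1$ act freely on $C_2$, while $z_1$ has fixed points there. So the action is free if and only if $z_1$ acts freely on $C_3$. The image of $\F_5^*$ in $\Z_8$ consists of the even classes, so this means that $b_3$ is odd. The Frobenius map has the two orbits $\{1,5\}$ and $\{3,7\}$ on the odd classes. Hence $\mathcal N=2$.

\smallskip
\noindent\textbf{The group $\Sym_5\times_{\Z_2}E$.} Up to conjugation, $E$ has six generating triples of type $[2,4,5]$. They are given by
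\[
x(v)=v^4+b,\qquad z(v)=\lambda v,
\]
where $b\in\F_4^*$ and $\lambda\in\mu_5\setminus\{1\}$ is taken up to inversion. As the periods are distinct, they lie in six different braid orbits. These are permuted transitively by $\Aut(E)$. So we may fix the first triple, and an automorphism of $G$ preserving its braid orbit is inner. The element $y^2$ is the translation by $(1+\lambda)b$. As $b$ varies, it runs through the three conjugacy classes of non-trivial translations.

The elements $x_1$ and $z_1$ map to a transposition and a $5$-cycle, so they act freely on $C_2$. The involution $y_1^2$ has fixed points on $C_2$. So the action is free if and only if $y_1^2$ and $y_3^2$ are not conjugate in $E$. This holds for four of the six choices of the third triple, and $\mathcal N=4$.

\smallskip
Altogether there are $8+4+2+2+4=20$ threefolds.
\end{proof}

\begin{remark}
The absence of examples with $\chi(\OO_X)=-3$ in \cite[Theorem 1.4]{FGR} is also due to the faithfulness hypothesis. Let $G=\Z_5^2\times\Alt_5$ and take $S_1,S_2$ as in the case $\Z_5^2$ above. Define $C_1$ by combining $S_1$ with a generating triple of $\Alt_5$ of type $[5,5,5]$. Define $C_2$ by $S_2$, and $C_3$ by a generating triple of $\Alt_5$ of type $[2,5,5]$. The action is already free on $C_1\times C_2$, and $\chi(\OO_X)=-300\cdot5\cdot3/1500=-3$.
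\end{remark}

\end{document}
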